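# Vanishing critical velocity of a superfluid in a weak random potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study steady flows of the Gross–Pitaevskii equation in a bounded random potential that is weak or slowly varying. The critical velocity of a sample is the largest mean velocity that can be reached from the ground state through energetically stable steady states. In one dimension, it is bounded below independently of the size of the sample. We prove that in dimensions two and three it tends to zero almost surely as the sample grows, however weak the disorder. The proof uses a monotonicity inequality and a Liouville theorem for stable flows, both valid up to the speed of sound, and a cell problem for nested laminates.

## 1. Introduction

A superfluid can carry a steady current through an inhomogeneous environment if the current is not too large. In Gross–Pitaevskii (GP) theory, the threshold is given by Landau's criterion, which requires the second variation of the energy at the steady state to be nonnegative [18]. We ask whether this threshold survives the thermodynamic limit when the environment is random.

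Fix $\ell>0$ and a compactly supported Lipschitz function $\chi\ge0$ with $\sum_{z\in\mathbb Z^d}\chi(\cdot-z)=1$. Let $(\omega_z)_{z\in\mathbb Z^d}$ be i.i.d. random variables whose law has support $\Sigma\subset[-\frac14,\frac14]$ containing at least two points. Set

$$V_\omega(x)=\sum_{z\in\mathbb Z^d}\omega_z\,\chi(x/\ell-z),\qquad \sigma=\sup_{\omega\in\Sigma^{\mathbb Z^d}}\|\nabla V_\omega\|_\infty .$$

An example is the multilinear interpolation of independent values on $\ell\mathbb Z^d$. Since $\sigma\le C_\chi\operatorname{diam}(\Sigma)/\ell$, the number $\sigma$ is small both for weak disorder and for long correlation lengths.

**Problem 1.** *Let $L\in\mathbb N$, let $\mathbb T_L=\mathbb R^d/(L\ell\mathbb Z)^d$, and let $\omega^L$ be the periodic extension of $\omega|_{[0,L)^d}$. Find $k\in\mathbb R^d$, $\mu\in[\frac12,2]$, and $u\in C^2(\mathbb T_L;\mathbb C)\setminus\{0\}$ such that, with $U=\mu-V_{\omega^L}$, the function $\psi=e^{ik\cdot x}u$ satisfies*

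$$\tfrac12\Delta\psi=(|\psi|^2-U)\psi \tag{1.1}$$

*and is stable in the sense that*

$$\int_{\mathbb T_L}|\nabla h|^2+2(|\psi|^2-U)|h|^2+4(\operatorname{Re}\bar\psi h)^2\ \ge0 \tag{1.2}$$

*for all $h\in e^{ik\cdot x}H^1(\mathbb T_L;\mathbb C)$ with $\operatorname{Re}\int_{\mathbb T_L}\bar\psi h=0$.*

Here $k$ is the imposed velocity and $\mu$ is the chemical potential. A *branch* is a continuous path $t\in[0,1]\mapsto(k(t),\mu(t),u(t))\in\mathbb R^d\times[\frac12,2]\times C^2(\mathbb T_L;\mathbb C)$ of solutions to Problem 1 that starts at a ground state, meaning $k(0)=0$ and $u(0)>0$. The *critical velocity* is

$$v_c(L)=\sup\{|k(1)|:\ (k,\mu,u)\text{ is a branch}\}.$$

We impose no condition on vortices or on the Mach number along a branch. Letting $\mu$ vary and testing only with mass-preserving perturbations can only increase $v_c(L)$.

For flow past a single obstacle, the loss of steady states was described in [6, 9]; see [17] for recent rigorous results in one dimension. For extended disorder, perturbation theory predicts that a weak potential only slightly reduces the superfluid density [7, 10]. Rigorous results on the superfluid density of a one-dimensional model are in [11].

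The critical velocity of disordered samples was studied in one dimension in [1, 15], where it is governed by the extreme values of the potential. Flows past random obstacles were simulated in [3]. The closest work in higher dimensions is that of Haga [8], who points out that the one-dimensional methods do not extend. He treats a lattice model with Gaussian disorder, using a Hartree–Fock–Bogoliubov approximation and a long-wave stability criterion. He finds a critical velocity that decreases with the system size for $d=2$, and expects a size-independent one for $d=3$. We know of no earlier rigorous result on the infinite-volume limit of the critical velocity for $d\ge2$.

To pass to infinite volume, we use hydrodynamic variables. If $\psi=e^{s+i\phi}$, $\rho=e^{2s}$, and $v=\nabla\phi$, then (1.1) becomes

$$\tfrac12|v|^2+\rho-U=\tfrac12\big(\Delta s+|\nabla s|^2\big),\qquad \operatorname{div}(\rho v)=0. \tag{1.3}$$

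For $h=\psi(\frac r{2\rho}+i\beta)$ with $r,\beta$ real, the form in (1.2) becomes

$$Q(r,\beta)=\int\frac\rho4\Big|\nabla\frac r\rho\Big|^2+\rho|\nabla\beta|^2+2r\,v\cdot\nabla\beta+r^2 . \tag{1.4}$$

For constant $U$, the *plane waves* are the solutions with constant $v$ and $\rho=U-|v|^2/2$. They are *subsonic* if $|v|^2\le\rho$, equivalently if $|v|^2\le\frac23U$, equivalently if $\rho\ge\frac23U$. We measure the local deviation from such waves by

$$\Gamma=\sup_x\Big(|\nabla\rho|+|Dv|+(\tfrac23U-\rho)_++(|v|^2-\tfrac23U)_+\Big).$$

A *medium* is a function $U:\mathbb R^d\to[\frac14,4]$ with $|\nabla U|\le1$. In the next problem, $\varepsilon_0>0$ is an absolute constant, fixed in Section 4.

**Problem 2 (Entire stable flows).** *Given a medium $U$, find a classical solution of (1.3) in $\mathbb R^d$ with $\rho\le4$ and $\Gamma\le\varepsilon_0$ such that $Q(r,\beta)\ge0$ for all $r,\beta\in C_c^\infty(\mathbb R^d)$.*

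We call a solution $X=(U,\rho,v)$ of Problem 2 a *flow*. Flows may be slightly supersonic.

**Problem 3 (Cell problem).** *Given $\mu\in[\frac12,2]$ and a periodic configuration $W\in\Sigma^{\mathbb Z^d}$, find a flow $X$ in the medium $\mu-V_W$ with $(\rho,v)$ periodic under a full-rank lattice of periods of $V_W$. We denote the mean values of $v$ and $\rho v$ by $\xi(X)$ and $J(X)$.*

We can now state the result.

**Theorem 1.1.** *There is an absolute constant $\sigma_0\in(0,1]$ such that the following hold.*

1. *If $d=1$, then $v_c(L)\ge\frac14$ for all $L$ and all $\omega$.*
2. *If $d\in\{2,3\}$ and $\sigma\le\sigma_0$, then $v_c(L)\to0$ almost surely as $L\to\infty$.*
3. *If $d\in\{2,3\}$ and $\sigma\le\sigma_0$, then for almost every $\omega$ and every $\mu\in[\frac12,2]$, every flow in the medium $\mu-V_\omega$ satisfies $R^{-d}\int_{B_R}|v|^2\to0$ as $R\to\infty$.*

**Remark 1.2.** Part 1 is elementary and is included for contrast. Part 2 shows that the three-dimensional expectation of [8] does not carry over to the exact energetic stability of this GP model. Linear response does not detect the effect. Indeed, the ground state has $\rho\ge\frac14$, so the phase stiffness $\inf_\theta|\mathbb T_L|^{-1}\int\rho|k+\nabla\theta|^2$ is at least $|k|^2/4$ for every $L$.

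**Remark 1.3.** The proof gives no rate in part 2. We make no claim about dynamical instability, or about states with pinned vortices that are not connected to a ground state by a branch.

The mechanism is the concentration of current in rare regions, which is familiar for random resistor networks [4, 14]. Nested laminates were used to produce large gradients in linear equations by Faraco [5], following a conjecture of Milton. The difficulty here is that the GP energy is not convex, and stability is not a pointwise condition on the velocity.

Proposition 4.1 replaces convexity. It combines stability with the cross-multiplication identity used in [2, 12]. Proposition 4.3 is a Liouville theorem. Its proof combines stability with the twice-differentiated equation, in the spirit of the curvature estimates in [16]. Stable planar Ginzburg–Landau solutions whose modulus tends to its ground-state value at infinity were recently classified in [13]. That hypothesis excludes the moving states considered here.

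Section 2 explains the argument formally. Section 3 contains linear estimates, which we use in Section 4 to prove the bounds for stable flows. Section 5 treats dimension one. In Section 6, we construct periodic media that support only arbitrarily slow flows. Section 7 transfers this obstruction to the random medium and proves Theorem 1.1.

**Notation.** We write $\langle f\rangle_E$ for the average of $f$ over $E$, and $\zeta_\perp=(\zeta_2,\dots,\zeta_d)$ for $\zeta\in\mathbb R^d$. Except in Section 5, $d\in\{2,3\}$. Constants $C$ are absolute, except in Section 7, where they may depend on $\chi$ and $\ell$.

## 2. Formal computations

Nothing in this section is used in the proofs. If we drop the right-hand side of the first equation in (1.3), the current is $(U-|v|^2/2)v$.

Consider two values $U_+>U_-$. The current is continuous across an interface normal to the flow. Hence a subsonic flow that enters a thin layer of $U_-$ from $U_+$ speeds up by a factor of at least $U_+/U_-$. The velocity is continuous across an interface parallel to the flow, so it keeps this larger value in a thinner parallel layer of $U_+$. Repeating the construction inside that layer, we reach the speed of sound after finitely many steps. Both kinds of interface are available only when $d\ge2$.

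In the same approximation, eliminating $\rho$ gives the energy density $-\frac12(U-|v|^2/2)^2$. If $f(t)$ is its restriction to a line $v+tw$, then

$$f'(1)-f'(0)=\tfrac12\big(f''(0)+f''(1)\big)+\tfrac14|w|^4 .$$

Thus stability at both endpoints should imply monotonicity with a quartic gain, even at the speed of sound. We will recover this gain for the full system.

## 3. Linear estimates

For $0<\varepsilon\le\frac1{12}$, let $\mathcal K_\varepsilon$ be the set of triples $(U,\rho,v)$ that solve (1.3) in $\mathbb R^d$, where $U$ is a medium, $\rho\le4$, and $\Gamma\le\varepsilon$.

On this set, $\rho\ge\frac1{12}$ and $|v|\le2$. Schauder estimates for (1.1) bound $\rho$ in $C^{2,1/2}$ and $v$ in $C^{1,1/2}$. If $U$ is constant, they bound all derivatives. Hence $\mathcal K_\varepsilon$ is compact under locally uniform convergence, which implies convergence of $(\rho,v)$ in $C^2_{\rm loc}\times C^1_{\rm loc}$. In particular, the set of flows is compact.

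**Lemma 3.1.** *Let $X_n\in\mathcal K_\varepsilon$ be periodic and stable in the sense of (1.2) on tori whose sides tend to infinity. If $X_n\to X$, then $X$ satisfies $Q\ge0$ for compactly supported test functions.*

*Proof.* Fix such a pair $(r,\beta)$, and regard it as a pair of functions on the $n$-th torus, of volume $T_n$. Put $c_n=\int r/\int\rho_n=O(T_n^{-1})$. The pair $(r-c_n\rho_n,\beta)$ is admissible in (1.2), so

$$0\le Q_n(r-c_n\rho_n,\beta)=Q_n(r,\beta)+O(T_n^{-1}).$$

Now let $n\to\infty$. ∎

For $R\ge1$, we use the weight

$$\eta(x)=(1+|x|^2/R^2)^{-7/8}.$$

It satisfies $|\nabla\eta|\le C\eta/(R+|x|)$. Because $d\le3$, we have $\int\eta^2=CR^d$ and

$$\int\eta^2(x)(1+|x-y|)^{-7/2}\,dx\le C\eta^2(y). \tag{3.1}$$

For $|y|\le R$, this is immediate. For $|y|>R$, split the integral at $|x-y|=|y|/2$ and use $R^d\le R^{7/2}$.

Given $X_0,X_1\in\mathcal K_\varepsilon$, put

$$\alpha=s_1-s_0,\qquad \beta=\phi_1-\phi_0,\qquad w=\nabla\beta,\qquad \bar v=\tfrac12(v_0+v_1),\qquad b=\nabla(s_0+s_1),$$

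with the normalization $\beta(0)=0$. Let $m=\int_0^1e^{2(s_0+t\alpha)}dt$, which lies between $\rho_0$ and $\rho_1$. Subtracting the equations (1.3) gives

$$\begin{cases}\Delta\alpha+b\cdot\nabla\alpha-2\bar v\cdot\nabla\beta=4m\alpha-2(U_1-U_0),\\ \Delta\beta+b\cdot\nabla\beta+2\bar v\cdot\nabla\alpha=0.\end{cases} \tag{3.2}$$

Let $g$ be the indicator function of $\{U_0\ne U_1\}+B_1$, and define

$$M(x)=\sup_y\frac{|\alpha(y)|+|w(y)|+g(y)/\varepsilon}{(1+|x-y|)^{7/8}} .$$

The next proposition says that the difference of two solutions varies slowly.

**Proposition 3.2.** *For every sufficiently small $\delta>0$, there is $\varepsilon\in(0,\delta]$ such that all $X_0,X_1\in\mathcal K_\varepsilon$ satisfy*

$$|\nabla\alpha|+|D^2\alpha|+|Dw|\le\delta M, \tag{3.3}$$

$$\int\eta^2M^4\le C\int\eta^2\big(|w|^4+\varepsilon^{-4}g\big). \tag{3.4}$$

*The constant $C$ does not depend on $\delta$, $\varepsilon$, or $R$.*

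*Proof.* Suppose that (3.3) fails at the origin for a sequence of pairs with $\varepsilon_n\to0$. Its left-hand side is uniformly bounded, so $0<M_n(0)\le C/\delta$. The definition of $M_n$ then forces $g_n=0$ on any fixed ball for large $n$.

Divide $(\alpha_n,\beta_n)$ by $M_n(0)$. The coefficients of (3.2) are uniformly Lipschitz, and $|b|+|D\bar v|+|\nabla m|\le C\varepsilon_n$. By interior Schauder estimates, a subsequence converges in $C^2_{\rm loc}$ to a pair $(\alpha,\beta)$ with

$$|\alpha(y)|+|\nabla\beta(y)|\le(1+|y|)^{7/8}.$$

This pair solves (3.2) with $b=0$, $U_0=U_1$, and constant $\bar v$ and $m$. Since $\Gamma\le\varepsilon_n$, these constants satisfy $|\bar v|^2\le m$.

The determinant of the symbol at frequency $\zeta$ is

$$|\zeta|^4+4m|\zeta|^2-4(\bar v\cdot\zeta)^2\ge|\zeta|^4 .$$

Hence the Fourier transforms of $\alpha$ and $\beta$ are supported at the origin, and both functions are polynomials. By the growth bound, $\alpha$ and $\nabla\beta$ are constant. This contradicts the failure of (3.3).

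To prove (3.4), note that $M(y)\le(1+|x-y|)^{7/8}M(x)$. By (3.3), the oscillations of $\alpha$ and $w$ on $B_1(y)$ are at most $C\delta(1+|x-y|)^{7/8}M(x)$. Also, $g(y)\le C\int_{B_2(y)}g$. For small $\delta$, it follows that

$$M(x)^4\le C\int(1+|x-y|)^{-7/2}\big(|\alpha|^4+|w|^4+\varepsilon^{-4}g\big)(y)\,dy .$$

The first equation in (3.2), together with (3.3), gives $|\alpha|\le C(|w|+g+\delta M)$. Multiply the last display by $\eta^2(x)$, integrate, and use (3.1). Absorbing the term $C\delta^4\int\eta^2M^4$, which is finite, gives (3.4). ∎

## 4. Bounds for stable flows

The proofs of Propositions 4.1 and 4.3 each require $C\delta$ to be small for an absolute constant $C$. We fix $\delta\le\frac1{12}$ meeting both requirements, and let $\varepsilon_0$ be the corresponding $\varepsilon$ in Proposition 3.2.

By truncation, $Q(\eta r,\eta\beta)\ge0$ holds for every flow whenever $r$, $\nabla r$, and $\nabla\beta$ are bounded. The truncation error vanishes because $|\beta|\le C(1+|x|)$ and $\eta^2$ is integrable.

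**Proposition 4.1 (Monotonicity).** *Any two flows satisfy*

$$\int\eta^2\big(|\alpha|^4+|w|^4\big)\le C\int\eta^2g+CE_R,\qquad\text{where}\quad E_R=\int\eta^2\,\frac{1+|\beta|}{R+|x|}.$$

*Proof.* Put $r=\rho_1-\rho_0$, $\bar\rho=\frac12(\rho_0+\rho_1)$, and

$$\mathcal D=\bar\rho|\nabla\alpha|^2+\bar\rho|w|^2+2r\,\bar v\cdot w+r^2 .$$

Multiply the difference of the first equations in (1.3) by $\eta^2r$, and the difference of the second ones by $\eta^2\beta$. Integrate by parts, using the identities

$$\nabla r-rb=2\bar\rho\nabla\alpha,\qquad \rho_1v_1-\rho_0v_0=\bar\rho w+r\bar v .$$

Adding the results yields

$$\int\eta^2\mathcal D\le C\int\eta^2g+CE_R. \tag{4.1}$$

Next, set $z=-|w|^2/2$. Test the stability of $X_1$ with $(\eta(r+z),\eta\beta)$, and that of $X_0$ with $(\eta(r-z),\eta\beta)$. Since $|\beta|\le C|x|$, all terms containing $\nabla\eta$ are bounded by $CE_R$. We have

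$$\nabla(r/\rho_1)=2e^{-2\alpha}\nabla\alpha,\qquad \nabla(r/\rho_0)=2e^{2\alpha}\nabla\alpha .$$

Therefore the average of the two inequalities reads

$$0\le\int\eta^2\big(\mathcal D+z|w|^2+z^2+\mathcal R\big)+CE_R, \tag{4.2}$$

where

$$\mathcal R=\frac{\bar\rho\,r^2}{\rho_0\rho_1}|\nabla\alpha|^2+\frac12\nabla\alpha\cdot\Big(\rho_0\nabla\frac z{\rho_1}-\rho_1\nabla\frac z{\rho_0}\Big)+\frac18\sum_{i=0,1}\rho_i\Big|\nabla\frac z{\rho_i}\Big|^2 .$$

By (3.3) and $|\nabla\rho_i|\le\delta$, we have $|r|\le CM$, $|\nabla\alpha|\le\delta M$, and $|\nabla(z/\rho_i)|\le C\delta M^2$. The bracket in the middle term equals

$$(e^{-2\alpha}-e^{2\alpha})\nabla z-2z\big(e^{-2\alpha}\nabla s_1-e^{2\alpha}\nabla s_0\big),$$

whose norm is at most $CM^3$. Thus $|\mathcal R|\le C\delta M^4$.

Since $z|w|^2+z^2=-|w|^4/4$, inequalities (4.1) and (4.2) give

$$\tfrac14\int\eta^2|w|^4\le C\delta\int\eta^2M^4+C\int\eta^2g+CE_R .$$

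By (3.4), the first term on the right can be absorbed. Applying (3.4) once more bounds $\int\eta^2|\alpha|^4$. ∎

**Corollary 4.2.** *Let $(X_0,X_1)$ be a random pair of flows whose law is invariant under a lattice with fundamental cell $P$. If $\beta(x)=o(|x|)$ almost surely, then*

$$\mathbb E\int_P\big(|\alpha|^4+|w|^4\big)\le C\,\mathbb E\int_Pg .$$

*Proof.* The quantity $R^{-d}E_R$ is bounded, and it tends to zero almost surely by dominated convergence. Take expectations in Proposition 4.1, divide by $\int\eta^2$, and let $R\to\infty$. ∎

**Proposition 4.3 (Liouville theorem).** *Every flow in a constant medium is a subsonic plane wave.*

*Proof.* Fix a coordinate direction $e$, write $'=\partial_e$, and put $p=\rho'/\rho=2s'$. In this proof,

$$M(x)=\sup_y(1+|x-y|)^{-7/8}\big(|s'|+|v'|\big)(y).$$

Apply Proposition 3.2 to the flow and its translate by $te$, divide by $t$, and let $t\to0$. The difference quotients converge uniformly together with their derivatives, so

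$$|\nabla p|+|D^2p|+|Dv'|\le C\delta M,\qquad \int\eta^2M^4\le C\int\eta^2|v'|^4 . \tag{4.3}$$

We also have $M\le C$ and $|p|+|\phi''|\le CM$. Since $\rho''/\rho=p'+p^2$, the same bound holds for $|\rho''|$ and $|\nabla(\rho''/\rho)|$. Set

$$\mathcal E=\int\eta^2\big(\delta M^4+R^{-1}M^3+R^{-2}M^2\big).$$

Let $\Lambda f=\frac1{4\rho}\operatorname{div}(\rho\nabla f)$. Differentiating (1.3) twice gives

$$-\Lambda(\rho''/\rho)+v\cdot\nabla\phi''+\rho''=T-|v'|^2,\qquad -\operatorname{div}(\rho\nabla\phi''+\rho''v)=2\operatorname{div}(\rho'v'),$$

where $T=\frac14|\nabla p|^2-\Lambda(p^2)$. By (4.3), $|T|\le C\delta M^2$. If $Q(\cdot\,;\cdot)$ is the bilinear form of (1.4) and $Y=(\rho'',\phi'')$, these equations say that

$$Q\big(Y;(r,\beta)\big)=\int r\,(T-|v'|^2)-2\rho'v'\cdot\nabla\beta . \tag{4.4}$$

We test stability with $\eta(Y+Z)$, where $Z=(|v'|^2,0)$, and estimate the three resulting terms.

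*The term $Q(\eta Y)$.* Expanding the weight gives

$$Q(\eta Y)=Q(Y;\eta^2Y)+\int|\nabla\eta|^2\Big(\frac{(\rho'')^2}{4\rho}+\rho(\phi'')^2\Big).$$

Hence, by (4.4),

$$Q(\eta Y)=\int\eta^2\rho''T-\int\eta^2\big(\rho'|v'|^2\big)'+O(\mathcal E).$$

The second integral is $O(\mathcal E)$ after an integration by parts. In the first, write $\rho''=\rho p'+\rho p^2$. The part containing $\rho p^2$ is $O(\mathcal E)$. For the other part, two integrations by parts give

$$\int\eta^2\rho p'T=\tfrac14\int\eta^2\rho\big(p|\nabla p|^2\big)'+O(\mathcal E)=-\tfrac14\int\eta^2\rho p^2|\nabla p|^2+O(\mathcal E)=O(\mathcal E).$$

Thus $Q(\eta Y)=O(\mathcal E)$.

*The cross term.* The difference $Q(\eta Y;\eta Z)-Q(Y;\eta^2Z)$ is bounded by $C\int(\eta|\nabla\eta|+|\nabla\eta|^2)M^3=O(\mathcal E)$. So (4.4) gives

$$Q(\eta Y;\eta Z)=-\int\eta^2|v'|^4+O(\mathcal E).$$

*The term $Q(\eta Z)$.* Since $|\nabla(|v'|^2/\rho)|\le C\delta M^2$, we have

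$$Q(\eta Z)=\int\eta^2|v'|^4+O(\mathcal E).$$

The inequality $Q(\eta(Y+Z))\ge0$ therefore yields $\int\eta^2|v'|^4\le C\mathcal E$. By Young's inequality and (4.3),

$$\int\eta^2|v'|^4\le C\delta\int\eta^2|v'|^4+C_\delta R^{d-4}.$$

Absorb the first term on the right and let $R\to\infty$. Since $d\le3$, we get $v'=0$, and then $s'=0$ by (4.3). As $e$ was arbitrary, the flow is a plane wave.

Finally, test (1.4) with $\beta=R\beta_0(x/R)$ and $r=-v\cdot\nabla\beta$, where $\beta_0\in C_c^\infty$. Letting $R\to\infty$ gives

$$\int\rho|\nabla\beta_0|^2-(v\cdot\nabla\beta_0)^2\ge0$$

for every $\beta_0$. Hence $|v|^2\le\rho$. ∎

The Liouville theorem confines all branches to the class studied above.

**Proposition 4.4.** *There are absolute constants $\sigma_0\in(0,1]$ and $L_0$ with the following property. If $\sigma\le\sigma_0$ and $L\ell\ge L_0$, then every state on a branch is nowhere zero, belongs to $\mathcal K_{\varepsilon_0}$, and satisfies $\langle v\rangle_{\mathbb T_L}=k$.*

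*Proof.* The maximum principle gives $\rho\le4$ for every solution of Problem 1. We claim that, for suitable $\sigma_0$ and $L_0$:

- (a) ground states have $\Gamma\le\varepsilon_0/2$;
- (b) nowhere-zero solutions of Problem 1 with $\Gamma\le\varepsilon_0$ have $\Gamma\le\varepsilon_0/2$.

If either claim is false, take counterexamples with $\|\nabla U_n\|_\infty\to0$ on tori whose sides tend to infinity. Translate them so that the supremum defining $\Gamma$ is attained at the origin. A subsequence converges in $C^2_{\rm loc}$, up to constant phases, to a solution in a constant medium $U$. For this limit, the expression defining $\Gamma$ is at least $\varepsilon_0/2$ at the origin.

In case (b), the limit is a flow by Lemma 3.1. Proposition 4.3 gives $\Gamma=0$, a contradiction.

In case (a), the minimum principle gives $\rho_n\ge\frac14$, so the limit is a positive solution with $\frac14\le\rho\le4$. Passing to limits of translates at which $\sup\rho$ or $\inf\rho$ is attained, we obtain $\sup\rho\le U\le\inf\rho$. Again $\Gamma=0$, a contradiction.

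Along a branch, consider the set of parameters at which the state is nowhere zero and $\Gamma\le\varepsilon_0$. It contains $0$ by (a). It is closed because $\rho\ge\frac1{12}$ on it, and open by (b). So it is all of $[0,1]$. Since $u(t)$ never vanishes and $u(0)>0$, its winding numbers are zero. Therefore $\langle v\rangle_{\mathbb T_L}=k$. ∎

## 5. The critical velocity in one dimension

In one dimension, the current $j=\rho v$ is constant and the problem reduces to a scalar equation, as in [1, 9].

**Proposition 5.1.** *If $d=1$, then $v_c(L)\ge\frac4{15}$.*

*Proof.* Take $\mu=1$, so that $\frac34\le U\le\frac54$, and let $0\le j\le\frac13$. We look for a periodic solution of

$$s''+(s')^2=2G(x,e^{2s}),\qquad G(x,\rho)=\frac{j^2}{2\rho^2}+\rho-U(x).$$

We have $G(x,\frac12)<0\le G(x,\frac54)$, and $\partial_\rho G=1-j^2/\rho^3>0$ on $[\frac12,\frac54]$. The method of sub- and supersolutions, applied to $e^s$, gives a solution with $\frac12\le\rho\le\frac54$. Evaluating the difference of two such solutions at its maximum shows that the solution is unique. By compactness, it depends continuously on $j$.

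Set $\phi(x)=\int_0^xj/\rho$ and $k=\langle j/\rho\rangle_{\mathbb T_L}$. Since $v^2=j^2/\rho^2\le\rho$, the integrand in (1.4) is nonnegative. These states therefore form a branch, and at $j=\frac13$ we have $k\ge\frac4{15}$. ∎

## 6. The cell problem

From now on, we assume $\sigma\le\sigma_0$. To simplify notation, we take $\ell=1$. For other values, only the lattice and the constants in Section 7 change.

Fix $\mu$ and two points $\omega_-<\omega_+$ of $\Sigma$. The corresponding constant configurations give constant media

$$U_+=\mu-\omega_-\ >\ U_-=\mu-\omega_+ .$$

A *pattern* is a periodic configuration $W$ with values in $\{\omega_-,\omega_+\}$. Define

$$\kappa(W)=\sup\{|\xi_1(X)|:\ X\text{ solves Problem 3 for }W\},$$

with $\sup\emptyset=0$. Note that $\kappa(W)\le2$.

### 6.1. Periodicity and compactness

**Lemma 6.1.** *Let $X$ be a random flow in a fixed periodic medium $U$. Suppose that its law is invariant under a full-rank lattice of periods of $U$. Then, for every period $e$ of $U$, almost surely $X(\cdot+e)=X$.*

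*Proof.* Apply Corollary 4.2 to $X$ and $X(\cdot+e)$. Here $g=0$ and $\beta$ is bounded, so $\alpha=0$ and $w=0$. ∎

In particular, every solution of Problem 3 has all the periods of its medium.

**Lemma 6.2.** *Let $W$ be an $N\mathbb Z^d$-periodic pattern, and let $X_n$ be flows in media $\mu-V_{\omega^n}$. Let $P_n$ be boxes with corners in $N\mathbb Z^d$, all of whose sides tend to infinity, such that*

$$\max_{z\in P_n\cap\mathbb Z^d}|\omega^n_z-W_z|\to0 .$$

*Translate $X_n$ by a uniformly chosen point of $P_n\cap N\mathbb Z^d$. Along a subsequence, these translates converge in law to a random solution $X$ of Problem 3 for $W$, and*

$$\mathbb E\,\xi(X)=\lim\langle v_n\rangle_{P_n},\qquad \mathbb E\,J(X)=\lim\langle\rho_nv_n\rangle_{P_n}.$$

*If $W$ is constant, then $X$ is a subsonic plane wave.*

*Proof.* A limit law exists because the set of flows is compact. The proportion of points within any fixed distance of $\partial P_n$ tends to zero. Hence the limit law is $N\mathbb Z^d$-invariant, and its medium is $\mu-V_W$. Lemma 6.1 gives periodicity. The identities follow because averages over $[0,N)^d$ are continuous functionals. The last assertion is Proposition 4.3. ∎

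### 6.2. Nested laminates

**Proposition 6.3.** *We have $\inf_W\kappa(W)=0$, where the infimum is over all patterns.*

*Proof.* Suppose that $\kappa_*=\inf_W\kappa(W)>0$.

*Step 1: layers normal to $e_1$.* We claim that for every pattern $W$ there are a solution $X$ of Problem 3 for $W$ and a subsonic plane wave in $U_+$, with velocity $\zeta$, such that

$$|\zeta_1|\ge\kappa_*,\qquad \xi_\perp(X)=\zeta_\perp,\qquad J_1(X)=\big(U_+-\tfrac12|\zeta|^2\big)\zeta_1 . \tag{6.1}$$

Let $W$ be $N\mathbb Z^d$-periodic and let $n\in N\mathbb N$. Consider the pattern that equals $W$ when $z_1\bmod(n+n^2)$ lies in $[0,n)$, and equals $\omega_-$ otherwise. Choose a solution $X_n$ of its cell problem with $|\xi_1(X_n)|\ge\kappa_*-1/n$. Along a subsequence, $\xi(X_n)\to\xi^*$ and $J(X_n)\to J^*$.

By Lemma 6.1, $X_n$ is $N$-periodic in $x_2,\dots,x_d$. Since $\rho v$ is divergence free and $v$ is curl free, the averages of $\rho v_1$ and $v_\perp$ over every transverse period cell equal $J_1(X_n)$ and $\xi_\perp(X_n)$. Consequently, every periodic limit of translates of $X_n$ has $J_1=J_1^*$ and $\xi_\perp=\xi^*_\perp$.

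Lemma 6.2, applied in a thin layer, provides $X$. Applied in a thick layer, it provides a random subsonic plane wave in $U_+$. The thick layers have volume fraction tending to one, so the velocity $\zeta$ of this wave satisfies $\mathbb E\zeta_1=\xi_1^*$. Some realization therefore has $|\zeta_1|\ge\kappa_*$, which proves (6.1).

*Step 2: layers parallel to $e_1$.* Fix an $N\mathbb Z^d$-periodic pattern $W$. For $n\in N\mathbb N$, consider the pattern that equals $W$ when $z_2\bmod(n+n^2)$ lies in $[0,n)$, and equals $\omega_+$ otherwise. Step 1 gives a solution $X_n$ of its cell problem and a velocity $\zeta^n$ satisfying (6.1). Along a subsequence, $\zeta^n\to\zeta$ and $\xi(X_n)\to\xi$, with $\xi_\perp=\zeta_\perp$.

By Lemma 6.1, $X_n$ is $N$-periodic in $x_1$. Thus the average of $v_1$ over every segment $[x,x+Ne_1]$ equals $\xi_1(X_n)$. Applying Lemma 6.2 in a thin layer gives

$$\kappa(W)\ge|\xi_1| . \tag{6.2}$$

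In a thick layer, the same lemma gives a random plane wave in $U_-$ whose velocity $\theta$ satisfies

$$\theta_1=\xi_1\ \text{ a.s.},\qquad \mathbb E\theta=\xi,\qquad \mathbb E\big(U_--\tfrac12|\theta|^2\big)\theta_1=\big(U_+-\tfrac12|\zeta|^2\big)\zeta_1 .$$

Put $t=|\zeta_1|\ge\kappa_*$, $\tau=|\xi_1|$, and $c=\frac12|\zeta_\perp|^2$. Jensen's inequality yields

$$0<\big(U_+-c-\tfrac12t^2\big)t\le\big(U_--c-\tfrac12\tau^2\big)\tau . \tag{6.3}$$

*Step 3: amplification.* Because $|\zeta|^2\le\frac23U_+$, the function $y\mapsto(U_+-c-\frac12y^2)y$ is nondecreasing on $[0,t]$. Since $U_-<U_+$, inequality (6.3) is impossible if $\tau\le t$. So $\tau>t$, and (6.3) gives

$$\tau\ \ge\ \frac{U_+-c-t^2/2}{U_--c-t^2/2}\;t\ \ge\ \frac{U_+}{U_-}\,\kappa_* ,$$

where the denominator is positive by (6.3). By (6.2), every pattern satisfies $\kappa(W)\ge(U_+/U_-)\kappa_*$. This contradicts the definition of $\kappa_*$. ∎

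## 7. The critical velocity in higher dimensions

Every finite piece of every pattern occurs, approximately, in the random medium. It remains to show that a flow with nonzero mean velocity cannot avoid these rare pieces.

We regard $(\omega,\mu,\rho,v)$, with $(\mu-V_\omega,\rho,v)\in\mathcal K_{\varepsilon_0}$, as a point of a compact metrizable space on which $\mathbb Z^d$ acts by translation. Let $\mathbb P$ be the i.i.d. law of $\omega$.

**Proposition 7.1.** *Let $\mathbf P$ be a translation-invariant law on this space that is concentrated on flows and has $\omega$-marginal $\mathbb P$. Then $v\equiv0$ almost surely.*

*Proof.* Since $\mathbb P$ is ergodic, almost every ergodic component of $\mathbf P$ has marginal $\mathbb P$. We may therefore assume that $\mathbf P$ is ergodic. Then $\mu$ is constant. Let $\xi$ be the expectation of $\langle v\rangle_{[0,1)^d}$. By the ergodic theorem and the bound $|v|\le2$,

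$$\phi(x)=\xi\cdot x+o(|x|)\quad\text{almost surely}. \tag{7.1}$$

We show that $|\xi_1|\le\kappa(W)$ for every pattern $W$. Let $W$ be $N\mathbb Z^d$-periodic, let $h\in N\mathbb N$, and put

$$n=h^2,\qquad P=[0,n)^d,\qquad S=[0,n)\times[0,h)^{d-1}.$$

Call a rod $S+nj$, with $j\in\mathbb Z^d$, *marked* by $\omega$ if $|\omega_z-W_z|<1/h$ at all of its lattice sites. Let $\mathcal A$ be the event that $\omega$ marks $S$. Its probability $q$ is positive because $\omega_\pm\in\Sigma$.

*Step 1: a coupling.* Let $\tilde\omega$ be an independent copy of $\omega$. Define $\omega^\circ=\tilde\omega$ on each rod marked by $\omega$ or by $\tilde\omega$, and $\omega^\circ=\omega$ at all other sites.

Exchanging $\omega$ and $\tilde\omega$ on these rods preserves their joint law, so $\omega^\circ$ has law $\mathbb P$. On $\mathcal A$, we have $\omega^\circ=\tilde\omega$ on $S$, and the remaining sites are independent of the two configurations on $S$. Hence $\omega^\circ$ also has law $\mathbb P$ conditionally on $\mathcal A$.

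Given $(\omega,\tilde\omega)$, sample flows $X$ and $X^\circ$ independently from $\mathbf P(\cdot\mid\omega)$ and $\mathbf P(\cdot\mid\omega^\circ)$. The pair is $n\mathbb Z^d$-stationary, each flow has law $\mathbf P$, and $X^\circ$ is independent of $\mathcal A$. In particular,

$$\mathbb E\big[\langle v^\circ_1\rangle_S\mid\mathcal A\big]=\xi_1 . \tag{7.2}$$

*Step 2: the velocity in a marked rod.* By (7.1), the phase difference of the two flows is sublinear. Each rod is resampled with probability at most $2q$, and the two media agree outside a bounded neighborhood of the resampled sites. Thus Corollary 4.2, with $w=v-v^\circ$, gives

$$\mathbb E\int_P|w|^4\le Cq|S| .$$

The factor $q$ cancels when we condition on $\mathcal A$:

$$\mathbb E\big[\langle|w|^4\rangle_P\mid\mathcal A\big]\le C\,\frac{|S|}{|P|}=Ch^{1-d}.$$

Since $d<4$, Morrey's inequality bounds the oscillation of the phase difference on $P$ by $Cn\langle|w|^4\rangle_P^{1/4}$. Integrating along the rod, we get $|\langle w_1\rangle_S|\le C\langle|w|^4\rangle_P^{1/4}$. Together with (7.2), this gives

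$$\big|\mathbb E\big[\langle v_1\rangle_S\mid\mathcal A\big]-\xi_1\big|\le Ch^{(1-d)/4}.$$

*Step 3: conclusion.* For each $h$, there is therefore a flow whose configuration marks $S$ and which satisfies

$$|\langle v_1\rangle_S|\ge|\xi_1|-Ch^{(1-d)/4}.$$

Since $d\ge2$, the error tends to zero as $h\to\infty$. Lemma 6.2, applied to the boxes $S$, gives $\kappa(W)\ge|\xi_1|$. By Proposition 6.3, $\xi_1=0$. The argument applies to each coordinate direction, so $\xi=0$.

Finally, test $\operatorname{div}(\rho v)=0$ with $\eta^2\phi$. By (7.1), we obtain $\int\eta^2\rho|v|^2=o(R^d)$ almost surely. Taking expectations and using stationarity gives $v\equiv0$. ∎

*Proof of Theorem 1.1.* Part 1 follows from Proposition 5.1. For the other parts, let $\sigma_0$ be as in Proposition 4.4.

By the ergodic theorem, for almost every $\omega$, the empirical laws of its translates over the cubes $[0,L)^d$ and $[-L,L)^d$ converge to $\mathbb P$. Fix such an $\omega$. The empirical laws of the translates of $\omega^L$ over one period have the same limit.

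Suppose that part 2 fails. Then there are $c>0$ and $L_n\to\infty$ for which some branch on $\mathbb T_{L_n}$ ends at a state with $|k_n|\ge c$. For large $n$, Proposition 4.4 shows that this state belongs to $\mathcal K_{\varepsilon_0}$ and has mean velocity $k_n$.

Translate the state by a uniformly chosen point of $\mathbb Z^d\cap[0,L_n)^d$. A subsequence of the resulting laws converges to a translation-invariant law with marginal $\mathbb P$. By Lemma 3.1, this law is concentrated on flows. Under it, the expectation of $\langle v\rangle_{[0,1)^d}$ is $\lim k_n\ne0$, which contradicts Proposition 7.1.

Suppose that part 3 fails. Then some flow in a medium $\mu-V_\omega$ satisfies $\langle|v|^2\rangle_{[-L_n,L_n)^d}\ge c>0$ along a sequence $L_n\to\infty$. Averaging its translates over these cubes gives, along a subsequence, a law satisfying the hypotheses of Proposition 7.1 with $\mathbb E\langle|v|^2\rangle_{[0,1)^d}\ge c$. This is again a contradiction. ∎
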